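# Stuffle relations between cell-zeta values by sorting intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markarian proved that the generalized shuffle and generalized stuffle relations between cell-zeta values imply the shuffle and stuffle relations between multiple zeta values. We give a simpler proof. When the variables of two zeta integrands are placed back to back, their product is a sum of forms indexed by chains of intervals, one for each stuffle. Each chain can be sorted into standard position by reversing initial segments, and each reversal is a generalized stuffle relation.

## 1. Introduction

### Previous results

An identity of Cartier writes a product of two zeta integrands, in cubical coordinates, as a sum of zeta integrands with permuted variables; see [B, §7] and [S, Proposition 1.5]. This proves the stuffle relations for real numbers. It does not derive them from relations on the moduli spaces $M_{0,n}$. As Soudères observes [S, Remark 2.5], the summands can have denominators such as $1-x_1x_2x_4x_5$, and then they are not regular on the moduli space.

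Markarian [M] introduced the generalized stuffle relations. He proved that, together with the product map (or generalized shuffle) relations of [B, BCS], they imply the shuffle and stuffle relations [M, Theorem 1]. I know of no other proof of this theorem.

His proof reverses the variables of the first factor and strengthens the claim to an integral identity involving three index sequences. That identity is proved by induction. At each step an Arnold relation splits the integral into three terms, and two of these need different changes of variables before the induction hypothesis applies.

### What is new

We replace that argument by two independent statements, each with a proof of a few lines.

* The formal integral attached to **any chain of intervals depends only on the lengths of the intervals** (Lemma 2).
* With the two factors placed back to back, **every term of Cartier's identity comes from a chain of intervals** (Lemma 3). So the difficulty noted by Soudères disappears.

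The three-sequence identity, its three-case induction and the Arnold relation are no longer needed. The stuffle relation is obtained term by term. This argument is in §3.

In §4 we check that the reversals we use are generalized stuffle relations. This includes the hypothesis that both factors of the form are regular, which is not checked in [M].

The back-to-back placement, the reversals and their interpretation through the Klein four-group come from [M]. Lemma 3 is Cartier's identity in these coordinates, proved by the classical series argument. The sorting is a simple case of pancake sorting [GP]. No result of [M] is assumed. We use only the standard geometry of the moduli spaces, recalled below.

## 2. The theorem

Let $S$ be a finite cyclically ordered set, and let $\Delta(S)\subset M_{0,S}(\mathbb R)$ be the cell on which the points lie in that order. Brown's space $M^\delta_S$ [B, §2] is obtained from $\overline M_{0,S}$ by deleting all boundary divisors except those whose partition cuts $S$ into two arcs. It is smooth, contains the closure of $\Delta(S)$, and is unchanged if the order is reversed. For $T\subset S$ there is a forgetful morphism $M^\delta_S\to M^\delta_T$.

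### The relations

To make the word "imply" precise, we use formal integrals $\langle\Delta(S),\omega\rangle$. Here the cell is oriented and $\omega$ is a regular top-degree form on $M^\delta_S$. These symbols are linear in $\omega$, change sign with the orientation, and are unaffected by renaming the points. Let $\mathcal P$ be the commutative $\mathbb Q$-algebra they generate, subject to the following two families of relations [M, §2].

Let $T_1,T_2$ be cyclically ordered sets inducing the same order on $E=T_1\cap T_2$. Let $\mathcal C(T_1,T_2)$ be the set of cyclic orders on $T_1\cup T_2$ that extend both orders. For such an order $C$, let $\gamma_C:M^\delta_C\to M^\delta_{T_1}\times M^\delta_{T_2}$ be the pair of forgetful maps. Let $\phi,\psi$ be regular forms on $M^\delta_{T_1},M^\delta_{T_2}$.

**Generalized shuffle relations.** If $|E|=3$ and $\phi,\psi$ have top degree, then

$$
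\langle\Delta(T_1),\phi\rangle\,\langle\Delta(T_2),\psi\rangle
=\sum_{C\in\mathcal C(T_1,T_2)}\langle\Delta(C),\gamma_C^*(\phi\boxtimes\psi)\rangle .
\tag{Sh}
$$

**Generalized stuffle relations.** Let $|E|=4$ and let $\nu$ be a double transposition of $E$. Form $T_2^\nu$ from $T_2$ by renaming the points of $E$ by $\nu$, and reversing the cyclic order if $\nu$ reverses that of $E$. The renaming identifies $M^\delta_{T_2^\nu}$ with $M^\delta_{T_2}$. If $\deg\phi+\deg\psi=|T_1|+|T_2|-7$, then

$$
\sum_{C\in\mathcal C(T_1,T_2)}\langle\Delta(C),\gamma_C^*(\phi\boxtimes\psi)\rangle
=\sum_{C'\in\mathcal C(T_1,T_2^\nu)}\langle\Delta(C'),\gamma_{C'}^*(\phi\boxtimes\psi)\rangle .
\tag{St}
$$

In (Sh) the cells are oriented as open subsets of $\Delta(T_1)\times\Delta(T_2)$. In (St) they are oriented as open subsets of $\Delta(T_1)\times_{\Delta(E)}\Delta(T_2)$, which makes sense because $\nu$ preserves the cross-ratio. This convention takes the place of the explicit sign in [M]; see Remark 2.

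### Formal multiple zeta values

Put $S_n=(\infty,t_0,t_1,\dots,t_n,0)$ with $t_0=1$, and put $X_n=M^\delta_{S_n}$. The cell is $1>t_1>\dots>t_n>0$, oriented by $dt_1\wedge\dots\wedge dt_n$.

A sequence $\mathbf k=(k_1,\dots,k_p)$ of positive integers is *convergent* if $k_1\ge2$. If its sum is $n$, define

$$
\zeta(\mathbf k)=\langle\Delta(S_n),\ \omega_1\wedge\dots\wedge\omega_n\rangle\in\mathcal P .
$$

Here $\omega_i=dt_i/(1-t_i)$ if $i$ is one of the sums $k_1+\dots+k_j$, and $\omega_i=dt_i/t_i$ otherwise.

Thus $\mathbf k$ is encoded by a word in the two letters $dt/t$ and $dt/(1-t)$. The multiset $\operatorname{sh}(\mathbf k,\mathbf l)$ consists of the interleavings of the words of $\mathbf k$ and $\mathbf l=(l_1,\dots,l_q)$.

The multiset $\operatorname{st}(\mathbf k,\mathbf l)$ is indexed by the *paths*

$$
(0,0)=(i_0,j_0),\ (i_1,j_1),\ \dots,\ (i_r,j_r)=(p,q)
$$

with steps $(1,0)$, $(0,1)$ or $(1,1)$. The sequence attached to a path has $h$-th entry $k_{i_h}$, $l_{j_h}$ or $k_{i_h}+l_{j_h}$, according to the $h$-th step. Splitting the paths by their last step gives the usual recursive definition.

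**Theorem** (Markarian). *For convergent $\mathbf k,\mathbf l$, the following equalities hold in $\mathcal P$:*

$$
\sum_{\mathbf s\in\operatorname{sh}(\mathbf k,\mathbf l)}\zeta(\mathbf s)
=\zeta(\mathbf k)\zeta(\mathbf l)
=\sum_{\mathbf s\in\operatorname{st}(\mathbf k,\mathbf l)}\zeta(\mathbf s).
$$

## 3. The proof

In the cubical coordinates $x_i=t_i/t_{i-1}$, the cell of $X_n$ is $(0,1)^n$. Write $[a,b]=\{a,a+1,\dots,b\}$, and call this interval *initial* if $a=1$. Put

$$
x_I=\prod_{i\in I}x_i,\qquad f_I=\frac{x_I}{1-x_I},\qquad
dV_n=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad
\langle f\rangle=\langle\Delta(S_n),f\,dV_n\rangle .
$$

A *chain* $\mathcal I$ is a sequence of intervals $I_1\subsetneq\dots\subsetneq I_r=[1,n]$ with $|I_1|\ge2$. Its *type* is the convergent sequence $(|I_1|,|I_2\setminus I_1|,\dots,|I_r\setminus I_{r-1}|)$. Put $f_{\mathcal I}=f_{I_1}\cdots f_{I_r}$.

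Since $dV_n=\bigwedge_i dt_i/t_i$ and $f_{[1,i]}=t_i/(1-t_i)$, the definition of $\zeta$ says that

$$
\langle f_{\mathcal I}\rangle=\zeta(\operatorname{type}\mathcal I)\quad\text{if every member of }\mathcal I\text{ is initial.}
\tag{1}
$$

Let $\rho_d$ reverse $1,\dots,d$ and fix all larger indices. It acts both on sets of indices and on the coordinates $x_i$. The next lemma, proved in §4, is the only case of (St) that we need.

**Lemma 1 (reversal).** *For every chain $\mathcal I$, the form $f_{\mathcal I}\,dV_n$ is regular on $X_n$. If $2\le d\le n$ and every member of $\mathcal I$ contains $[1,d]$ or is contained in it, then $\langle f_{\mathcal I}\rangle=\langle f_{\rho_d\mathcal I}\rangle$.*

Under this hypothesis $\rho_d\mathcal I$ is again a chain, of the same type.

**Lemma 2 (sorting).** *For every chain, $\langle f_{\mathcal I}\rangle=\zeta(\operatorname{type}\mathcal I)$.*

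*Proof.* Let $[c,d]$ be the largest member that is not initial, if there is one. The larger members contain $[1,d]$ and the smaller ones lie in it, so we may apply $\rho_d$. This makes $[c,d]$ initial and fixes the larger members. Repeat until all members are initial, and use (1). ∎

Now let $\mathbf k,\mathbf l$ have sums $m,n$. Place them back to back by setting

$$
A_i=[\,m+1-(k_1+\dots+k_i),\ m\,],\qquad B_j=[\,m+1,\ m+l_1+\dots+l_j\,],
$$

with $A_0=B_0=\emptyset$. Every nonempty union $A_i\cup B_j$ is an interval. So each path $\pi=(i_h,j_h)_{h}$ gives a chain

$$
\mathcal I(\pi)=(A_{i_h}\cup B_{j_h})_{1\le h\le r},
$$

whose type is the element of $\operatorname{st}(\mathbf k,\mathbf l)$ attached to $\pi$.

**Lemma 3 (Cartier's identity).** *As rational functions, $f_{A_1}\cdots f_{A_p}\,f_{B_1}\cdots f_{B_q}=\sum_\pi f_{\mathcal I(\pi)}$.*

*Proof.* For sets $\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_r$, the geometric series gives

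$$
f_{I_1}\cdots f_{I_r}=\sum_{c_1>\dots>c_r>0}\ \prod_h x_{I_h\setminus I_{h-1}}^{\,c_h}.
\tag{2}
$$

So the left side of the lemma is a sum over $a_1>\dots>a_p>0$ and $b_1>\dots>b_q>0$. List the distinct values among the $a$'s and $b$'s as $c_1>\dots>c_r$. Let $i_h$ and $j_h$ count the $a$'s and the $b$'s that are at least $c_h$. This is a bijection from pairs $(a,b)$ to pairs $(\pi,c)$. By (2), the terms with a given path $\pi$ sum to $f_{\mathcal I(\pi)}$. ∎

**Proof of the theorem.** *Stuffle.* Apply (Sh) to

$$
T_1=(\infty,t_0,\dots,t_m,0),\qquad T_2=(\infty,t_m,\dots,t_{m+n},0).
$$

The only order extending both is $S_{m+n}$. The two forgetful maps have cubical coordinates $(x_1,\dots,x_m)$ and $(x_{m+1},\dots,x_{m+n})$. By Lemma 2, $\zeta(\mathbf k)=\langle f_{A_1}\cdots f_{A_p}\rangle$. Hence (Sh), Lemma 3 and Lemma 2 give, in turn,

$$
\zeta(\mathbf k)\zeta(\mathbf l)
=\langle f_{A_1}\cdots f_{A_p}f_{B_1}\cdots f_{B_q}\rangle
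=\sum_\pi\langle f_{\mathcal I(\pi)}\rangle
=\sum_{\mathbf s\in\operatorname{st}(\mathbf k,\mathbf l)}\zeta(\mathbf s).
$$

*Shuffle.* Apply (Sh) to copies of $S_m$ and $S_n$ that share only $\infty,t_0,0$. The orders $C$ are the interleavings of the two lists of variables. Renaming the variables in decreasing order changes the form and the orientation by the same sign. So each term is $\zeta$ of the interleaved word. ∎

**Example.** Write $f_{ab}$ for $f_{[a,b]}$. For $\zeta(2,1)\zeta(2)$, Lemma 3 reads

$$
f_{23}f_{13}\cdot f_{45}
=f_{23}f_{13}f_{15}+f_{23}f_{15}+f_{23}f_{25}f_{15}+f_{45}f_{25}f_{15}+f_{25}f_{15}.
$$

Reading off the lengths gives $\zeta(2,1,2)+\zeta(2,3)+2\zeta(2,2,1)+\zeta(4,1)$. The third term, for instance, is sorted by

$$
f_{23}f_{25}f_{15}\xrightarrow{\ \rho_5\ }f_{34}f_{14}f_{15}\xrightarrow{\ \rho_4\ }f_{12}f_{14}f_{15}.
$$

## 4. Proof of Lemma 1

### 4.1. Regularity

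The relation (St) requires two regular factors, and the obvious factors need not be regular. For the term $f_{23}f_{15}$ above and $d=3$, the factor $f_{23}\,dV_3$ has a pole along $x_1=0$. Part (b) of the following lemma deals with this.

**Lemma 4.**

(a) *For every chain, $f_{\mathcal I}\,dV_n$ is regular on $X_n$.*

(b) *If $\Omega$ is a regular $n$-form on $X_n$, then there are regular forms $\theta,\theta'$ with $(1-x_1)\Omega=dx_1\wedge\theta$ and $t_n\Omega=\theta'\wedge dt_n$.*

*Proof.* We show that $f_{\mathcal I}\,dV_n$ and the vector field $v=(1-x_1)\,\partial/\partial x_1$ are regular. Both are regular on $M_{0,S_n}$, where $x_{[a,b]}=t_b/t_{a-1}\neq0,1$. Since $X_n$ is smooth, it remains to check them at the generic point of each boundary divisor. These divisors are of two kinds.

*The partition separates $\{\infty,t_0,\dots,t_{i-1}\}$ from $\{t_i,\dots,t_n,0\}$.* Here $x_1,\dots,x_n$ are local coordinates and the divisor is $x_i=0$. The field $v$ and all the $f_I$ are regular, and the factor $f_{[1,n]}$ cancels the pole of $dV_n$.

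*The points $t_{a-1},\dots,t_b$ collide,* where $J=[a,b]\subset[1,n]$. Here local coordinates are

$$
s=1-x_a,\qquad y_i=(1-x_i)/s\quad(a<i\le b),\qquad x_i\quad(i\notin J),
$$

and the divisor is $s=0$. The form $dV_n$ vanishes to order $|J|-1$. The function $f_I$ has a simple pole if $I\subset J$, and is regular otherwise. At most $|J|-1$ members of a chain lie in $J$, since their sizes are distinct and at least $2$. So $f_{\mathcal I}\,dV_n$ is regular. The field $v$ keeps its expression if $a>1$, and equals $-s\,\partial_s+\sum y_i\,\partial_{y_i}$ if $a=1$. So it too is regular.

This proves (a), and the contraction $\theta=\iota_v\Omega$ gives the first half of (b).

For the second half, let $\tau$ be the involution $t_i\mapsto1-t_{n+1-i}$ $(1\le i\le n)$. It is induced by a reflection of $S_n$, so it is an automorphism of $X_n$, and $\tau^*x_1=1-t_n$. Apply the first half to $\tau^*\Omega$ and pull back by $\tau$. ∎

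### 4.2. The instance of (St)

Put $t=t_d=x_1\cdots x_d$, and take

$$
T_1=(\infty,t_0,t_d,t_{d+1},\dots,t_n,0),\qquad
T_2=(\infty,t_0,t_1,\dots,t_d,0),\qquad
\nu=(\infty\ \,0)(t_0\ \,t_d).
$$

In both $T_2$ and $T_2^\nu$, the points outside $E$ lie between $t_0$ and $t_d$, where $T_1$ has no points. So each side of (St) has a single order, $C$ and $C'$ respectively, and both become $S_n$ after renaming. In cubical coordinates,

$$
\gamma_C(x)=\big((t,x_{d+1},\dots,x_n),\ (x_1,\dots,x_d)\big)\in X_{n-d+1}\times X_d .
$$

The map $\gamma_{C'}$ has the same first component. Its second component is the configuration $(0,t_d,\dots,t_0,\infty)$. Applying $z\mapsto t_d/z$ shows that this has cubical coordinates $(x_d,\dots,x_1)$. Thus $\gamma_{C'}=\gamma_C\circ\rho_d$.

The permutation $\rho_d$ changes $dV_n$ and the orientation of the cube by the same sign. So (St) says exactly that

$$
\langle f\rangle=\langle f\circ\rho_d\rangle\quad\text{whenever } f\,dV_n=\pm\gamma_C^*(\phi\boxtimes\psi)\text{ with }\phi,\psi\text{ regular.}
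\tag{3}
$$

### 4.3. The two factors

It remains to factor $f_{\mathcal I}\,dV_n$ as in (3). We omit pullbacks from the notation. If $d=n$, take $\phi=1$ and $\psi=f_{\mathcal I}\,dV_n$. If $d<n$, put

$$
\Psi=\frac{t}{1-t}\prod_{\substack{I\in\mathcal I\\ I\subsetneq[1,d]}}f_I\ dV_d,\qquad
\eta=\prod_{\substack{I\in\mathcal I\\ I\supsetneq[1,d]}}f_I\ \frac{dx_{d+1}}{x_{d+1}}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad
\Phi=\frac{dt}{t}\wedge\eta .
$$

The form $\Psi$ belongs to a chain in the variables $x_1,\dots,x_d$. The form $\Phi$ belongs to a chain in the variables $t,x_{d+1},\dots,x_n$. By Lemma 4(a) they are regular on $X_d$ and $X_{n-d+1}$. By Lemma 4(b) there are regular forms $\psi$ on $X_d$ and $\phi$ on $X_{n-d+1}$ with

$$
\psi\wedge dt=t\,\Psi,\qquad dt\wedge\phi=(1-t)\,\Phi .
$$

The second equation says that $\phi\equiv\frac{1-t}{t}\eta$ modulo $dt$. Since $\Psi\wedge dt=0$, we obtain

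$$
f_{\mathcal I}\,dV_n=
\begin{cases}
\Psi\wedge\eta=\psi\wedge\Phi & \text{if }[1,d]\in\mathcal I,\\[3pt]
\frac{1-t}{t}\,\Psi\wedge\eta=\Psi\wedge\phi & \text{if }[1,d]\notin\mathcal I.
\end{cases}
$$

In both cases (3) applies. This proves Lemma 1 and completes the proof of the theorem. ∎

## 5. Remarks

**1. All symbols used are cell-zeta symbols.** Refine a chain to a flag of intervals $J_1\subset\dots\subset J_n$ with $|J_i|=i$. Then $dV_n=\pm\bigwedge_i d\log x_{J_i}$, and $f_I\,d\log x_I=-d\log(1-x_I)$. Hence $f_{\mathcal I}\,dV_n$ has logarithmic singularities at infinity, and every relation in our derivation is a relation between cell-zeta values. The auxiliary factors in §4.3 are regular, which is what [M, Proposition 4] requires; they need not themselves be logarithmic. Stokes' theorem is not used, and series serve only to verify an identity of rational functions.

**2. Signs.** In [M] the orientations are implicit and (St) carries a sign $\epsilon$. Each instance used here has one nonzero integral on each side, so only one sign makes it a true relation. The proof is therefore independent of conventions. If both cubes in §4.2 are given the standard orientation, the sign is that of $\rho_d$, namely $(-1)^{d(d-1)/2}$ with $d=|T_2|-3$. For those orientations, the exponent $d(d+1)/2$ printed in [M] should be read as $d(d-1)/2$.
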